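\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rc}{\check{R}_{\Lambda}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\Me}{\mathsf{M}}
\DeclareMathOperator{\EXT}{EXT}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\res}{res}

\title{A short proof of the basis theorem for $\mathfrak{gl}_n$-web algebras}
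\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tubbenhauer showed that the $\gl_n$-web algebra has an explicit graded cellular basis indexed by pairs of flows, and that it is an idempotent truncation of a thick cyclotomic KLR algebra. We prove both statements directly from the KLR relations and the categorical action on webs. One identity for dots reduces spanning and cellularity to level one, and an induction using adjunction gives the matching lower bound on the dimension.

The proof uses neither the Hu--Mathas basis theorem nor any categorification or universality theorem for cyclotomic quotients. As an application we recover the description of the colored Khovanov--Rozansky complex in terms of $F$ alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The framework}
Khovanov's arc algebra \cite{Kh} has an $\mathfrak{sl}_3$ analog \cite{MPT} and, for every $n$, a $\gl_n$ analog $H_n(\vec k)$ due to Mackaay \cite{Ma}. The latter consists of the morphisms between the matrix factorizations that Wu \cite{Wu} and Yonezawa \cite{Yo} attach to webs. These morphisms are hard to handle directly. The main theorem of \cite{Tu}, stated there in three parts as Theorems 5.14, 5.16 and 5.20, makes them combinatorial. It gives an explicit basis, identifies $H_n(\vec k)$ with a piece of a thick cyclotomic KLR algebra, and shows that the basis is graded cellular. The purpose of this paper is to give a short proof of this theorem.

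\subsection{Some history}
The proof in \cite{Tu} extends the $\mathfrak{sl}_3$ case \cite{Tu3}. It rests on three substantial results:
\begin{enumerate}[(i)]
\item the cellular basis of Hu--Mathas \cite{HM}, which depends on the Brundan--Kleshchev isomorphism \cite{BK1} and on the basis of Dipper--James--Mathas \cite{DJM};
\item the equivalence between web categories and projective modules over cyclotomic KLR algebras \cite[Theorem 9.7]{MY}, which depends on Rouquier's universality theorem \cite{Ro} and on the cyclotomic categorification theorem;
\item the graded dimension formula of \cite{BK2}.
\end{enumerate}
There are now other routes to cellular bases as in (i). Stroppel--Webster \cite{SW} use quiver Schur algebras, which include divided powers. Bowman \cite{Bo} and Mathas--Tubbenhauer \cite{MT} use weighted KLRW algebras, and Evseev--Mathas \cite{EM} use a semisimple deformation and seminormal forms. These works cover far more quivers and weights than we do. Each of them builds an auxiliary algebra, and to reach webs one still needs (ii).

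\subsection{Our approach}
We use none of (i)--(iii) and no auxiliary algebra. For webs $u,v$ let $N_{uv}$ be the number of proposed basis elements. We prove
\begin{equation}\label{eq-chain}
N_{uv}\;\geq\;\dim\Rc(u,v)\;\geq\;\dim\EXT(\hat u,\hat v)\;=\;N_{uv},
\end{equation}
where $\Rc$ is the thick cyclotomic KLR category.

For the first inequality, cut a word into $n$ blocks and put $n-c$ dots on each strand of residue $\ell$ in block $c$. Multiplying by the level one cyclotomic relation of a block moves the first letter of that block into the previous block. So, modulo such moves, every block is governed by the level one quotient, where all dots vanish and only Young tableaux survive. This gives spanning and the cellular multiplication rule together. The rest of \eqref{eq-chain} follows by commuting one $E$ through a string of $F$'s.

The theorem and the basis are Tubbenhauer's, after Hu--Mathas, and the individual tools also have precedents. Our dot placements are those obtained by pulling the red strands of Webster's tensor product algebras \cite{We} to one side. They are graded versions of the elements $u^+_{\ba}$ of \cite{DJM}, and our filtration imitates Webster's standard stratification. Proving spanning by moving strands and dots to higher positions is also the method of \cite{Bo,MT}. Lemma \ref{lem-one} is well known, see \cite{KR} and \cite[Section 2.4]{Mat}, and Lemma \ref{lem-degree} is a case of \cite{BKW}. Proposition \ref{prop-full} is a hands-on form of an argument in \cite[Section 5]{Ro}. We prove all of these below. What we add is the observation that they close up into the chain \eqref{eq-chain} with no further theory, divided powers included.

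\section{A short summary of the paper}

\subsection{Notation}
Fix $n\geq2$ and $1\leq\ell<m$. Put $I=\{1,\dots,m-1\}$ and $\Lambda=(n^\ell,0^{m-\ell})$. For $i,j\in I$ let $\alpha^{ij}$ be $2$, $-1$ or $0$ according as $|i-j|$ is $0$, $1$ or larger. A \emph{word} is a finite sequence in $I$, and its \emph{content} records how often each letter occurs.

Diagrams are read from bottom to top. Words are written from left to right in the order in which the $F_i$ act, and the components of a multipartition are numbered $1,\dots,n$ from left to right. In \cite{Tu} both the words and this numbering are reversed.

\subsection{The theorem}
Ladders, the sets $\Std_u(\lambda)$, the category $\Rc$ and the functor $\Gamma$ are recalled in Section \ref{sec-basic}. The elements $\F^\lambda_{T',T}$ are given in Definition \ref{defn-basis}.

\begin{thm}[Tubbenhauer]\label{thm-main}
Let $u,v$ be ladders with the same top boundary.
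\begin{enumerate}[(a)]
\item The elements $\Gamma(\F^\lambda_{T',T})$, for all multipartitions $\lambda$ and all $T\in\Std_u(\lambda)$, $T'\in\Std_v(\lambda)$, form a basis of $\EXT(\hat u,\hat v)$. They are homogeneous of degree $\deg T+\deg T'$.
\item The map $\Gamma\colon\Rc(u,v)\to\EXT(\hat u,\hat v)$ is a graded isomorphism. Hence, for any monomial basis, $H_n(\vec k)$ and $H_n(\Lambda)$ are idempotent truncations of $\Rc$. Moreover, $\Gamma$ induces an equivalence between the categories of finitely generated graded projective modules over $\Rc$ and over $H_n(\Lambda)$, compatible with the categorical action.
\item The bases in (a) form graded cellular bases of $H_n(\vec k)$ and $H_n(\Lambda)$ for the dominance order and the anti-involution $*$.
\end{enumerate}
\end{thm}

Every web can be drawn as a ladder (Lemma \ref{lem-ladder}), so (a) and (b) describe the morphisms between any two webs.

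\subsection{Paper structure}
Section \ref{sec-basic} contains the definitions and the results we quote. Section \ref{sec-uncat} counts flows. Theorem \ref{thm-main} is proved in Sections \ref{sub-one}--\ref{sub-cell}, and Section \ref{sub-link} is the application to link homology.

\section{Basic notions}\label{sec-basic}

\subsection{Partitions and tableaux}
All partitions fit into an $\ell\times(m-\ell)$ rectangle. The node in row $r$ and column $s$ has \emph{residue} $\ell+s-r\in I$. A partition is determined by its content, that is, by the lengths of its diagonals. Put
\begin{equation}\label{eq-h}
h_j(\mu)=\delta_{j\ell}-\sum_{N\in\mu}\alpha^{j,\res N}.
\end{equation}
We identify $\mu$ with the $\ell$-element subset $\{\ell+1-r+\mu_r\mid 1\leq r\leq \ell\}$ of $\{1,\dots,m\}$. Adding a node of residue $j$ replaces $j$ by $j+1$. Call a word \emph{standard} if it is the residue sequence of a standard Young tableau. We use three elementary facts.
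\begin{enumerate}[(Y1)]
\item A partition $\mu$ has at most one node of residue $j$ that is addable or removable. We have $h_j(\mu)=1$ if there is an addable one, $h_j(\mu)=-1$ if there is a removable one, and $h_j(\mu)=0$ otherwise.
\item If $\bi k$ is standard, then $\bi kk$ is not, and neither is $\bi j$ for $|j-k|=1$. This follows from (Y1), since adding a node of residue $k$ changes $h_j$ by $-\alpha^{jk}$.
\item Two standard tableaux of the same shape are connected by exchanges of consecutive entries lying in incomparable nodes. The residues of incomparable nodes differ by at least two.
\end{enumerate}

A \emph{multipartition} is an $n$-tuple $\lambda=(\lambda^1,\dots,\lambda^n)$ of partitions, and $c(N)$ is the component containing the node $N$. Let $t^\lambda$ be the filling by $1,2,\dots$ along the rows of $\lambda^1$, then along those of $\lambda^2$, and so on. Its residue sequence is denoted by $\bi^\lambda$. For multipartitions of the same size, the \emph{dominance order} $\lambda\unlhd\mu$ means that for all $c$ and $r$
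\begin{equation}\label{eq-dom}
\sum_{c'<c}|\lambda^{c'}|+\sum_{r'\leq r}\lambda^c_{r'}\;\leq\;\sum_{c'<c}|\mu^{c'}|+\sum_{r'\leq r}\mu^c_{r'}.
\end{equation}

A \emph{ladder} is a sequence $u=(i_1^{(j_1)},\dots,i_z^{(j_z)})$ with $i_p\in I$ and $j_p\geq1$. It gives the word $\bar u=i_1^{j_1}\cdots i_z^{j_z}$, whose $z$ segments we call \emph{rungs}. Words are the ladders with all $j_p=1$.

Let $\Std_u(\lambda)$ be the set of fillings $T$ of $\lambda$ by $1,\dots,z$ that increase along rows and columns, and in which $p$ occurs exactly $j_p$ times, in nodes of residue $i_p$ lying in different components. Numbering equal entries consecutively from left to right turns $T$ into a standard filling $T^\circ$ with residue sequence $\bar u$.

For a standard filling $t$ let $t^c_{<N}$ be the shape formed by the entries smaller than $t(N)$ in component $c$. Put
\begin{equation}\label{eq-deg}
\deg t=\sum_N\sum_{c>c(N)}h_{\res N}(t^c_{<N}),\qquad \deg T=\deg T^\circ-\sum_p\binom{j_p}{2}.
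\end{equation}
By (Y1) the first formula counts addable minus removable nodes after $N$. So this is the degree of \cite{BKW}, extended to repeated entries as in \cite{Tu}.

\subsection{KLR algebras and thick calculus}
The KLR category $\cR$ \cite{KL1,Ro} has words as objects. Its morphisms are $\bC$-linear combinations of string diagrams made of dots $y_r$, of degree $2$, and crossings $\psi_r$, of degree $-\alpha^{ij}$ on strands with residues $i,j$. Generators on disjoint strands commute. The other relations are as follows; the signs will not matter.
\begin{enumerate}[(R1)]
\item Dots slide through crossings of different residues. For equal residues, $\psi_ry_r-y_{r+1}\psi_r=y_r\psi_r-\psi_ry_{r+1}=\pm1$.
\item $\psi_r^2$ is $0$, $\pm(y_r-y_{r+1})$ or $1$ according as $|i-j|$ is $0$, $1$ or larger.
\item $\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1}$ is $\pm1$ on residues $jkj$ with $|j-k|=1$, and is $0$ otherwise.
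\end{enumerate}
Modulo diagrams with fewer crossings, dots slide freely, the braid relation holds and $\psi_r^2=0$. This has the following standard consequence.
\begin{enumerate}[(R4)]
\item Modulo diagrams with fewer crossings, a diagram is either zero or a monomial in dots times $\psi_w$. Here $w$ is its permutation, and $\psi_w$ may be built from any reduced word for $w$.
\end{enumerate}
Turning diagrams upside down is an anti-involution $*$. For $e\geq1$ let $R_e$ be the quotient of $\cR$ by the \emph{cyclotomic relations} $y_1^{e\delta_{i\ell}}1_{i\bj}=0$. Thus a word that does not start with $\ell$ becomes zero, unless it is empty. We only need $R_1$ and $R_\Lambda=R_n$.

For a ladder $u$ let $\psi_u$ be the endomorphism of $\bar u$ given by the longest permutation on each rung. By the structure of the nil-Hecke algebra \cite{KL1,KLMS}, in the Karoubi envelope $\bar u$ is a direct sum of $\prod_p[j_p]!$ shifted copies of an object that we also call $u$. There are a \emph{split} $\Sp_u\colon u\to\bar u$ and a \emph{merge} $\Me_u\colon\bar u\to u$, both of degree $-\sum_p\binom{j_p}2$, with
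\[
\Sp_u\Me_u=\psi_u,\qquad \Me_u\,y^\delta\,\Sp_u=\pm1_u
\]
for a certain monomial $y^\delta$ in dots. The \emph{thick cyclotomic KLR category} $\Rc$ is the full subcategory of the Karoubi envelope of $R_\Lambda$ on the ladders. We also regard it as an algebra with idempotents $1_u$.

By the second formula, every morphism $u\to v$ has the form $\Me_vx\Sp_u$. The two formulas also give
\begin{equation}\label{eq-kill}
\psi_r\Sp_u=0\quad\text{if the positions $r$ and $r+1$ lie in the same rung.}
\end{equation}
We extend $*$ by $(\Me_vx\Sp_u)^*=\Me_ux^*\Sp_v$. This is a well-defined anti-involution, because $\psi_u^*=\psi_u$ and $\Me_vx\Sp_u$ vanishes exactly when $\psi_vx\psi_u$ does.

\subsection{Webs and categorified skew Howe duality}\label{sub-webs}
A \emph{web} is an upward oriented planar graph built from merges and splits, with edge labels in $\{0,\dots,n\}$, which add up at the vertices. It runs from $\Lambda$ to some top boundary $\vec k$, its \emph{weight}. The rung $F_i^{(j)}$ carries the label $j$ from column $i$ to column $i+1$, and $E_i$ carries the label $1$ back. A ladder $u$ is the web $F_{i_z}^{(j_z)}\cdots F_{i_1}^{(j_1)}$ placed on top of $\Lambda$. It is zero if a label leaves $\{0,\dots,n\}$.

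By skew Howe duality \cite{CKM,MY} the web space $W_n(\Lambda)$ is the irreducible $U_q(\gl_m)$-module of highest weight $\Lambda$. A \emph{monomial basis} $\mathcal B$ is a basis of it consisting of ladders.

Each web $u$ has a graded matrix factorization $\hat u$, and $\EXT(\hat u,\hat v)$ is the finite dimensional graded space of morphisms up to homotopy. As usual we suppress the $\mathbb Z/2$-grading. The \emph{web algebras} are
\[
H_n(\vec k)=\bigoplus_{u,v\in\mathcal B\text{ of weight }\vec k}\EXT(\hat u,\hat v),\qquad H_n(\Lambda)=\bigoplus_{\vec k}H_n(\vec k).
\]
We quote two facts about matrix factorizations. They are already needed to define the morphisms in Theorem \ref{thm-main}.

\begin{enumerate}[(W1)]
\item (\cite{Wu,Yo}) The homotopy categories involved are Krull--Schmidt. Up to isomorphism, $\hat u$ depends only on the labeled graph, with the edges labeled $0$ erased. We have $\hat F_i^{\,j}\cong[j]!\,\hat F_i^{(j)}$. The ladder $\emptyset$ without rungs has $\EXT(\hat\emptyset,\hat\emptyset)=\bC$.
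\item (\cite[Section 9]{MY}) Gluing the rungs $E_i$ and $F_i$ extends to a graded action of the Khovanov--Lauda $2$-category \cite{KL3}. The weights with an entry outside $\{0,\dots,n\}$ carry the zero category.
\end{enumerate}

We spell out what (W2) contains, omitting grading shifts; see \cite{KL3,Ro,Br}. Dots and crossings act by natural transformations satisfying the relations of $\cR$. This gives a graded functor $\Gamma$ on $\cR$ with $\Gamma(\bi)=\hat\bi$. The functor $F_i$ is left adjoint to $E_i$.

Let $Y$ have weight $\vec k$ and put $h=\delta_{ij}(k_i-k_{i+1})$. Let $\eta_a\colon Y\to E_iF_iY$ be adjoint to the $a$-th power of the dot. Let $\sigma\colon F_jE_iY\to E_iF_jY$ be adjoint to the composite $F_iF_jE_iY\to F_jF_iE_iY\to F_jY$ of the crossing and the counit. Then
\begin{equation}\label{eq-comm}
\begin{aligned}
&(\sigma,\eta_0,\dots,\eta_{h-1})\colon F_jE_iY\oplus Y^{\oplus h}\to E_iF_jY\text{ is an isomorphism}&&\text{if }h\geq0,\\
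&\sigma\text{ is a split surjection with kernel }Y^{\oplus(-h)}&&\text{if }h\leq0.
\end{aligned}
\end{equation}

The functor $\Gamma$ extends to Karoubi envelopes. The sum of $[j]!$ copies of $\Gamma(F_i^{(j)})$ is $\hat F_i^{\,j}$, and so is the sum of $[j]!$ copies of $\hat F_i^{(j)}$. Hence $\Gamma(F_i^{(j)})\cong\hat F_i^{(j)}$ by Krull--Schmidt. We fix any such isomorphisms, so that $\Gamma(u)=\hat u$ for all ladders. That $\Gamma$ respects the cyclotomic relations is checked in Section \ref{sub-basis}.

\section{The uncategorified story}\label{sec-uncat}

\subsection{Webs as ladders}
The following is a version of \cite[Lemma 4.9]{Tu}.

\begin{lem}\label{lem-ladder}
After adding empty columns, any finite set of webs with the same boundary can be drawn as ladders of the same weight, up to isotopy and edges labeled $0$.
\end{lem}

\begin{proof}
A rung can move a whole strand into an empty column on its right. Cut each web into layers with one vertex. For a merge, move the left strand up to its neighbor and use one more rung. For a split, first move all strands to its right one step further, and then use one rung. At the end move all strands to the rightmost columns.
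\end{proof}

\subsection{Flows and multitableaux}
A \emph{flow} assigns to each edge with label $a$ a set of $a$ colors from $\{1,\dots,n\}$, such that at each vertex one set is the disjoint union of the other two. At any height of a ladder the color $c$ occupies $\ell$ columns, which give a partition. Carrying $c$ along a rung from column $i$ to column $i+1$ adds a node of residue $i$. Record this node in component $c$ with the number of the rung. This identifies the flows on $u$ with the elements of the sets $\Std_u(\lambda)$, where $\lambda$ is the coloring of the top boundary. The number of pairs of flows on $u$ and $v$ that agree on the boundary is
\[
N_{uv}=\sum_\lambda|\Std_u(\lambda)|\cdot|\Std_v(\lambda)|.
\]

The $\gl_m$-module $(\bigwedge^\ell\bC^m)^{\otimes n}$ has a basis of vectors $|\lambda\rangle$ indexed by multipartitions, which we declare orthonormal. The Chevalley generator $f_i$ adds a node of residue $i$ in all possible ways, and its adjoint $e_i$ removes one. Since $f_i^2=0$ on each tensor factor, $f_i^j/j!$ adds $j$ such nodes in different components. Let $f_u$ be the product of divided powers given by $u$. Then $f_u|\emptyset\rangle=\sum_\lambda|\Std_u(\lambda)|\,|\lambda\rangle$, and therefore
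\begin{equation}\label{eq-count}
N_{uv}=\big(f_u|\emptyset\rangle,\,f_v|\emptyset\rangle\big).
\end{equation}

\section{Its categorification}

\subsection{Level one}\label{sub-one}

\begin{lem}\label{lem-one}
The following hold in $R_1$.
\begin{enumerate}[(a)]
\item All dots are zero.
\item $1_\bi=0$ unless $\bi$ is standard.
\item Take a diagram without dots whose top is the residue sequence of a standard tableau. Fill each node with the position of the bottom end of its strand. If this filling is not standard, then the diagram is zero.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) and (b) together by induction on the length. In length one they are the cyclotomic relations. On all words of length $r+1\geq2$ we have $y_1=\dots=y_r=0$ by induction. If the letters in positions $p$ and $p+1$ are equal, then $\psi_p=\pm\psi_py_p\psi_p=0$ by (R1) and (R2), and so the identity is zero by (R1). Thus all words of length $r+1$ with two equal neighbors vanish. It remains to treat $\bi kj$ with $\bi k$ standard and $j\neq k$. Let $\mu$ be the shape of $\bi$.

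Suppose $|j-k|>1$. Then $\psi_r$ is an isomorphism $\bi kj\cong\bi jk$ and $y_{r+1}=\psi_ry_r\psi_r=0$. If these objects are non-zero, then $\bi j$ is standard by induction. Adding $k$ does not change $h_j$, so $\bi kj$ is standard as well.

Suppose $|j-k|=1$. By (Y2) and induction $\bi jk$ is zero. Hence $0=\psi_r^2=\pm(y_r-y_{r+1})$, and $y_{r+1}=0$. If $\bi kj$ is not standard, then $h_j(\mu)+1\leq0$, so $\mu$ has a removable node of residue $j$. By (Y3) and (R2) we get $\bi\cong\bi'j$ for some word $\bi'$. By (R3) the identity of $\bi'jkj$ is a difference of maps factoring through $\bi'kjj$ and $\bi'jjk$, which both vanish.

For (c), go down the diagram to the first crossing that makes the filling non-standard. It exchanges the entries of two neighboring nodes, whose residues differ by one. By (Y2) the word below this crossing is not standard, so (b) applies.
\end{proof}

\subsection{The dotted identities}

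\begin{defn}
A \emph{cut word} $\ba=(\ba^1|\cdots|\ba^n)$ is a word cut into $n$ possibly empty blocks. Its \emph{dotted identity} $y_\ba$ is the identity diagram with $n-c$ dots on each strand of residue $\ell$ in block $c$.

For cut words of the same content, write $\ba\preceq\bb$ if for every $c$ each letter occurs in $\bb^1\cdots\bb^c$ at least as often as in $\ba^1\cdots\ba^c$. Write $\ba\prec\bb$ if at least one of these inequalities is strict. Let $J_\ba$ be the two-sided ideal of $\Rc$ generated by the $y_\bb$ with $\bb\succ\ba$.
\end{defn}

Note that $J_\ba$ is stable under $*$ and depends only on the contents of the blocks. We cut $\bi^\lambda$ according to the components of $\lambda$ and write $y_\lambda$, $J_\lambda$ and $\lambda\prec\mu$ accordingly. The number of dots on a strand of $y_\lambda$ is the number of addable nodes of its residue in the later components, which are still empty. So $y_\lambda$ is the dotted identity of \cite{HM,Tu}.

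The next lemma is the main step.

\begin{lem}\label{lem-key}
Let $x=x^1\otimes\dots\otimes x^n\colon\ba'\to\ba$ be a juxtaposition of morphisms of $\cR$, one for each block. Then $y_\ba x=xy_{\ba'}$. If some $x^c$ becomes zero in $R_1$, then $y_\ba x\in J_\ba$.
\end{lem}

\begin{proof}
By (R1), $y_ry_{r+1}$ commutes with $\psi_r$. Hence the product of the dots on all strands of residue $\ell$ in a block slides through any diagram in that block. This is the first claim.

If $x^c$ is zero in $R_1$, then it is a sum of terms $g\,(y_1^{\delta_{i\ell}}1_{i\bj})\,f$. In each term slide $y_\ba$ down through $g$. It becomes $y_\bb$, where $\bb$ has $c$-th block $i\bj$ and otherwise agrees with $\ba$. Let $r$ be the position of the first letter of this block. If $c=1$, then $y_r^{\delta_{i\ell}}y_\bb$ is a multiple of $y_1^{n\delta_{i\ell}}1_\bb=0$. If $c>1$, then
\[
y_r^{\delta_{i\ell}}\cdot y_{(\cdots|\,\bb^{c-1}\,|\,i\bj\,|\cdots)}=y_{(\cdots|\,\bb^{c-1}i\,|\,\bj\,|\cdots)},
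\]
and the cut word on the right is $\succ\ba$.
\end{proof}

\begin{ex}
For $n=3$ we have $y_{(\ell|\ell|\ell)}=y_1^2y_2$. One more dot on the first strand gives $0$. On the second it gives $y_{(\ell\ell|\emptyset|\ell)}$, and on the third it gives $y_{(\ell|\ell\ell|\emptyset)}$.
\end{ex}

\subsection{The growth algorithm}

\begin{defn}\label{defn-basis}
For $T\in\Std_u(\lambda)$ consider the permutation that joins the bottom position $T^\circ(N)$ to the top position $t^\lambda(N)$ for each node $N$. Choose any reduced word for it, and let $\psi_T\colon\bar u\to\bi^\lambda$ be the resulting diagram. For $T\in\Std_u(\lambda)$ and $T'\in\Std_v(\lambda)$ put
\[
\phi_T=\psi_T\Sp_u,\qquad \F^\lambda_{T',T}=\phi_{T'}^*\,y_\lambda\,\phi_T\colon u\to v.
\]
\end{defn}

For a particular choice of reduced words these are the elements of \cite[Definition 5.10]{Tu}.

\begin{lem}\label{lem-degree}
The degree of $\F^\lambda_{T',T}$ is $\deg T+\deg T'$.
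\end{lem}

\begin{proof}
Put $t=T^\circ$. Substituting \eqref{eq-h} into \eqref{eq-deg} gives
\[
\deg t=\sum_{\res N=\ell}(n-c(N))\;-\sum_{c(N')>c(N),\ t(N')<t(N)}\alpha^{\res N,\res N'}.
\]
The first sum is $\frac12\deg y_\lambda$. The second term is the total degree of the crossings of $\psi_T$ between different components. Crossings within a component involve incomparable nodes and have degree zero by (Y3). Adding $\deg\Sp_u$ gives $\deg T=\frac12\deg y_\lambda+\deg\phi_T$.
\end{proof}

\begin{lem}\label{lem-straight}
For every $f\colon u\to\bi^\lambda$ in $\Rc$, the morphism $y_\lambda f$ is congruent modulo $J_\lambda$ to a linear combination of the $y_\lambda\phi_T$ with $T\in\Std_u(\lambda)$.
\end{lem}

\begin{proof}
We may take $f=x\Sp_u$ for a diagram $x$, and we use induction on its number of crossings. By (R4) we may assume that $x$ is a monomial in dots times $\psi_w$, for whichever reduced word we like. If there is a dot, then $y_\lambda x\in J_\lambda$ by Lemmas \ref{lem-one}(a) and \ref{lem-key}. So let $x=\psi_w$, and fill each node of $\lambda$ with the position of the bottom end of its strand. Call this filling $t$.

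Suppose $t$ is not standard. Choose $\psi_w=\psi_{w'}\psi_{w''}$, where $w'$ permutes within the blocks of $\bi^\lambda$ and $w''$ crosses no two strands of the same block. In some block $\psi_{w'}$ is zero in $R_1$ by Lemma \ref{lem-one}(c). Hence $y_\lambda x\in J_\lambda$ by Lemma \ref{lem-key}.

Suppose two strands starting in the same rung cross. Then two neighboring ones do, and we can put their crossing at the bottom. Hence $x\Sp_u=0$ by \eqref{eq-kill}.

In the remaining case $t$ is standard, and the entries belonging to a rung appear in $t$ in the order of $t^\lambda$. They lie in different components, since by (Y2) a standard word has no two equal neighbors. Thus $t=T^\circ$ for some $T\in\Std_u(\lambda)$, and we choose $\psi_w=\psi_T$.
\end{proof}

\begin{prop}\label{prop-span}
The $N_{uv}$ elements $\F^\lambda_{T',T}$ span $\Rc(u,v)$. The ideal $J_\lambda$ is spanned by the $\F^\mu_{T',T}$ with $\mu\succ\lambda$.
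\end{prop}

\begin{proof}
We show by descending induction on $\ba$ that the ideal generated by $y_\ba$ lies in the span of the $\F^\mu_{T',T}$ with $\mu\succeq\ba$. By induction $J_\ba$ is spanned by those with $\mu\succ\ba$.

If some block of $\ba$ is not standard, then $y_\ba\in J_\ba$ by Lemmas \ref{lem-one}(b) and \ref{lem-key}. Otherwise let $\lambda$ be the tuple of the shapes of the blocks. By (Y3), (R2) and Lemma \ref{lem-key}, $y_\ba$ is conjugate to $y_\lambda$ by an isomorphism, and $J_\ba=J_\lambda$. Now apply Lemma \ref{lem-straight} on the right of $y_\lambda$, and its mirror image under $*$ on the left. This writes any $g\,y_\lambda f$ as a combination of the $\F^\lambda_{T',T}$ modulo $J_\lambda$, and completes the induction.

Finally, for $\ba=(\emptyset|\cdots|\emptyset|\bar u)$ we have $y_\ba=1_{\bar u}$. The ideal it generates contains $1_u$, and hence all of $\Rc(u,v)$.
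\end{proof}

\subsection{The basis and the isomorphism}\label{sub-basis}

\begin{prop}\label{prop-full}
For ladders $u,v$ of the same weight, every element of $\EXT(\hat u,\hat v)$ is in the image of $\Gamma$, and $\dim\EXT(\hat u,\hat v)=N_{uv}$.
\end{prop}

\begin{proof}
The object $\bar u$ is a sum of $\prod_p j_p!$ shifted copies of $u$, and $f_{\bar u}=(\prod_pj_p!)f_u$. By \eqref{eq-count} it is therefore enough to treat words.

We claim that for every word $\bj$ and every $i\in I$ there is a split surjection
\[
(g_1,\dots,g_s)\colon Z_1\oplus\dots\oplus Z_s\to E_i\hat\bj,
\]
where the $Z_r$ are matrix factorizations of words and the adjoint maps $g_r'\colon F_iZ_r\to\hat\bj$ lie in the image of $\Gamma$. This holds for the empty word, because $E_i\hat\emptyset=0$ for weight reasons. Suppose it holds for $Y=\hat\bj$. By \eqref{eq-comm} the maps $\sigma\circ F_jg_r$, together with the $\eta_a$ if $h>0$, give a split surjection onto $E_iF_jY$. By naturality of the crossing, the adjoint of $\sigma\circ F_jg_r$ is a crossing followed by $F_jg_r'$. The adjoint of $\eta_a$ is a power of a dot. This proves the claim.

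Now let $f\colon F_i\hat\bi\to\hat\bj$ be any morphism. Its adjoint $\hat\bi\to E_i\hat\bj$ lifts through the split surjection to maps $f_r\colon\hat\bi\to Z_r$, and then
\[
f=\sum_r g_r'\circ F_if_r.
\]
By induction on the length, starting from $\EXT(\hat\emptyset,\hat\emptyset)=\bC$, the $f_r$ lie in the image of $\Gamma$. Hence so does $f$.

For the dimension we forget the grading. By \eqref{eq-comm} the classes in the split Grothendieck group satisfy $[E_iF_jY]=[F_jE_iY]+h[Y]$, and $[E_i\hat\emptyset]=0$. These rules express $[E_i\hat\bj]$ as an integer combination of shorter words. The same rules express $e_if_\bj|\emptyset\rangle$ as the same combination. Since
\[
\dim\EXT(F_i\hat\bi,\hat\bj)=\dim\EXT(\hat\bi,E_i\hat\bj),\qquad
\big(f_if_\bi|\emptyset\rangle,f_\bj|\emptyset\rangle\big)=\big(f_\bi|\emptyset\rangle,e_if_\bj|\emptyset\rangle\big),
\]
the numbers $\dim\EXT(\hat\bi,\hat\bj)$ and $N_{\bi\bj}$ satisfy the same recursion. Both are $1$ for empty words.
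\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(a) and (b)]
By Proposition \ref{prop-full} the endomorphism algebra of $F_i\hat\emptyset$ has dimension $n\delta_{i\ell}$. The dot has positive degree, so it is nilpotent, and its $n$-th power is therefore zero. Thus the cyclotomic relations hold and $\Gamma$ is defined on $\Rc$.

By Proposition \ref{prop-span} the space $\Rc(u,v)$ is spanned by $N_{uv}$ elements. By Proposition \ref{prop-full} it surjects onto a space of dimension $N_{uv}$. Hence the spanning set is a basis and the surjection is an isomorphism. The degrees are given by Lemma \ref{lem-degree}. Summing over $u,v\in\mathcal B$ gives the isomorphisms of algebras.

For the equivalence it remains to see that the truncation to $\mathcal B$ loses no indecomposable projective. The action makes the graded split Grothendieck group over $\bC(q)$ a $U_q(\gl_m)$-module. In it $[\hat\emptyset]$ is a highest weight vector. The submodule it generates is finite dimensional, hence irreducible, and so is a copy of $W_n(\Lambda)$. Thus for every ladder $u$ the class $[\hat u]$ is a linear combination of the $[\hat b]$ with $b\in\mathcal B$. By Krull--Schmidt every indecomposable summand of $\hat u$ occurs, up to shift, in some $\hat b$. The resulting equivalence commutes with the $F_i$, dots and crossings by construction, and hence also with the adjoints $E_i$.
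\end{proof}

\subsection{Cellularity}\label{sub-cell}
Recall from \cite{GL,HM} that a basis $\{\F^\lambda_{T',T}\}$ with degrees $\deg T+\deg T'$ is \emph{graded cellular} if $(\F^\lambda_{T',T})^*=\F^\lambda_{T,T'}$ and, for every $g$ in the algebra,
\begin{equation}\label{eq-cell}
g\,\F^\lambda_{T',T}\equiv\sum_{T''}r_g(T',T'')\,\F^\lambda_{T'',T}
\end{equation}
modulo basis elements of shape $\mu\rhd\lambda$, with scalars that do not depend on $T$. In our case $T$ and $T'$ range over the disjoint union of the $\Std_u(\lambda)$ for $u\in\mathcal B$, and $*$ is transported along $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm-main}(c)]
The condition on $*$ holds by definition. The mirror image of Lemma \ref{lem-straight} gives
\[
g\,\phi_{T'}^*\,y_\lambda\equiv\sum_{T''}r_g(T',T'')\,\phi_{T''}^*\,y_\lambda\pmod{J_\lambda}.
\]
Composing with $\phi_T$ gives \eqref{eq-cell} modulo $J_\lambda$. By Proposition \ref{prop-span} it remains to check that $\lambda\prec\mu$ implies $\lambda\lhd\mu$.

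Fix $c$. Let $\gamma_i\geq0$ be the excess of nodes of residue $i$ in the first $c-1$ components of $\mu$ over those of $\lambda$. The $i$-th diagonal of $\lambda^c$ is at most $\gamma_i$ longer than that of $\mu^c$. So at most $\sum_i\gamma_i$ nodes of $\lambda^c$ lie outside $\mu^c$, which gives \eqref{eq-dom} for every $r$.
\end{proof}

\begin{ex}
Let $n=m=2$ and $\ell=1$. For $u=v=(1,1)$ the only shape has one node in each component, and $y_\lambda=y_1$. The basis is $y_1,\ \psi_1y_1,\ y_1\psi_1,\ \psi_1y_1\psi_1$, of degrees $2,0,0,-2$. For $u=v=(1^{(2)})$ the shape is the same, and the only basis element is $\Me_uy_1\Sp_u=\pm1_u$.

In particular, the idempotent of a web $u$ depends on the ladder and not only on a shape. Accordingly, we read the idempotent $e(\vec\lambda^u_c)$ in \cite[Theorem 5.16]{Tu} as $1_u$.
\end{ex}

\subsection{Link homologies}\label{sub-link}
We finish with the application in \cite[Section 5.2]{Tu}; see also \cite{QR,MW}. A \emph{knotted ladder} is built from rungs and upward crossings. A crossing with labels $a,b$ takes $(a,b,0)$ in the columns $i,i+1,i+2$ to $(0,b,a)$. Omitting rungs of thickness zero, its resolutions for $0\leq k\leq\min(a,b)$ are
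\[
w_k=\big((i+1)^{(b-k)},\,i^{(a)},\,(i+1)^{(a-b+k)}\big)\ \text{ if }b\leq a,\qquad
w_k=\big(i^{(k)},\,(i+1)^{(a)},\,i^{(a-k)}\big)\ \text{ if }a<b.
\]
Two neighboring resolutions can be written as $w=(j^{(r+1)},j'^{(a)},j^{(p)})$ and $w'=(j^{(r)},j'^{(a)},j^{(p+1)})$, with $|j-j'|=1$ and $r+p+1=a$. Let $d\colon w\to w'$ split one strand off the first rung, cross it over the second and merge it into the third. Its degree is $-r+a-p=1$. The \emph{$F$-braiding complexes} of \cite[Definition 5.27]{Tu} have the $w_k$ as terms and the maps $d$ or $d^*$ as differentials.

The $w_k$ are also the square webs that form Wu's complex of the crossing. We quote one more fact \cite[Section 12]{Wu}. Between two non-zero neighbors, in either direction, the morphisms of degree one form a one-dimensional space, and Wu's differential is a non-zero element of it.

\begin{cor}\label{cor-link}
For every knotted ladder, $\Gamma$ takes the tensor product of the $F$-braiding complexes to a complex isomorphic to Wu's complex, provided the same normalizing shifts are used.
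\end{cor}

\begin{proof}
It suffices to show that $\Gamma(d)$ and $\Gamma(d^*)$ are non-zero whenever $w_k$ and $w_{k+1}$ are. For then rescaling the terms identifies the two complexes of each crossing. So assume $\max(a,b)+k+1\leq n$.

We first find a flow on $w$ in which some color $c$ runs through the first rung only. Let $A$ and $B$ be the colors entering the columns $i$ and $i+1$.
\begin{itemize}
\item If $b\leq a$, then $w=w_k$. Take $|B\setminus A|=k+1$ and $c\in B\setminus A$. Let the rungs carry $(A\cap B)\cup\{c\}$, then $A$, then $a-b+k$ colors from $A\setminus B$.
\item If $a<b$, then $w=w_{k+1}$. Take $|A\setminus B|=k+1$ and $c\in A\setminus B$. Let the rungs carry $A\setminus B$, then $a$ colors from $B$ including $A\cap B$, then $A\cap B$.
\end{itemize}
Rename the colors so that $c=1$. Sending this color through the third rung instead gives a flow on $w'$.

The maps $\Gamma(d)$ and $\Gamma(d^*)$ are local, so we may choose the other columns and the web underneath freely. Add columns so that all colors occupy the same number of them. The bottom coloring is then a multipartition $\nu$, and we place the ladder $\bi^\nu$ with the flow $t^\nu$ underneath. Our two flows become tableaux $T$ and $T'$ of the same shape $\lambda$.

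By the definition of splits and merges, $d\,\Me_w=\pm\Me_{w'}\pi$, where $\pi$ takes the first strand of the first rung across the next $r+a$ strands. This strand belongs to the first component and the others to later ones, so it does not cross them in $\psi_T^*$. Hence $\pi\psi_T^*$ is reduced and is an allowed choice for $\psi_{T'}^*$. Thus $d\,\F^\lambda_{T,t^\lambda}=\pm\F^\lambda_{T',t^\lambda}$, which is a basis element. So $d$ and $d^*$ are non-zero in $\Rc$, and $\Gamma$ is faithful.
\end{proof}

For a closed knotted ladder, let $F^c$ be the ladder that just moves the edges labeled $n$ to the right. By Theorem \ref{thm-main} and Corollary \ref{cor-link}, Wu's homology is the homology of $\Rc(F^c,-)$ applied to the $F$-braiding complexes. The chain groups have the bases of Definition \ref{defn-basis}, and the proof of Proposition \ref{prop-span} is an algorithm for computing the matrices of the differentials.

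\begin{rem}
In \cite{Tu} a colored link diagram is drawn as a closed knotted ladder by replacing downward strands labeled $a$ with upward strands labeled $n-a$, and by letting cups and caps end on edges labeled $n$. With this convention Corollary \ref{cor-link} is the comparison in \cite[Theorem 5.36]{Tu}. We take the convention over from there and do not reprove that it leaves the link homology unchanged. Theorem \ref{thm-main} does not depend on it.
\end{rem}

\begin{thebibliography}{KLMS}

\bibitem[Bo]{Bo} C.~Bowman, \emph{The many integral graded cellular bases of Hecke algebras of complex reflection groups}, Amer. J. Math. 144 (2022).

\bibitem[Br]{Br} J.~Brundan, \emph{On the definition of Kac--Moody 2-category}, Math. Ann. 364 (2016).

\bibitem[BK1]{BK1} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009).

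\bibitem[BK2]{BK2} J.~Brundan and A.~Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. 222 (2009).

\bibitem[BKW]{BKW} J.~Brundan, A.~Kleshchev and W.~Wang, \emph{Graded Specht modules}, J. Reine Angew. Math. 655 (2011).

\bibitem[CKM]{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014).

\bibitem[DJM]{DJM} R.~Dipper, G.~James and A.~Mathas, \emph{Cyclotomic $q$-Schur algebras}, Math. Z. 229 (1998).

\bibitem[EM]{EM} A.~Evseev and A.~Mathas, \emph{Content systems and deformations of cyclotomic KLR algebras of type $A$ and $C$}, arXiv:2209.00134.

\bibitem[GL]{GL} J.~Graham and G.~Lehrer, \emph{Cellular algebras}, Invent. Math. 123 (1996).

\bibitem[HM]{HM} J.~Hu and A.~Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. 225 (2010).

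\bibitem[Kh]{Kh} M.~Khovanov, \emph{A functor-valued invariant of tangles}, Algebr. Geom. Topol. 2 (2002).

\bibitem[KL1]{KL1} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).

\bibitem[KL3]{KL3} M.~Khovanov and A.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. 1 (2010).

\bibitem[KLMS]{KLMS} M.~Khovanov, A.~Lauda, M.~Mackaay and M.~Sto\v{s}i\'{c}, \emph{Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$}, Mem. Amer. Math. Soc. 219 (2012).

\bibitem[KR]{KR} A.~Kleshchev and A.~Ram, \emph{Homogeneous representations of Khovanov--Lauda algebras}, J. Eur. Math. Soc. 12 (2010).

\bibitem[Ma]{Ma} M.~Mackaay, \emph{The $\mathfrak{sl}_N$-web algebras and dual canonical bases}, arXiv:1308.0566.

\bibitem[MPT]{MPT} M.~Mackaay, W.~Pan and D.~Tubbenhauer, \emph{The $\mathfrak{sl}_3$ web algebra}, arXiv:1206.2118.

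\bibitem[MW]{MW} M.~Mackaay and B.~Webster, \emph{Categorified skew Howe duality and comparison of knot homologies}, arXiv:1502.06011.

\bibitem[MY]{MY} M.~Mackaay and Y.~Yonezawa, \emph{$\mathfrak{sl}_N$-web categories and categorified skew Howe duality}, J. Pure Appl. Algebra 223 (2019), arXiv:1306.6242.

\bibitem[Mat]{Mat} A.~Mathas, \emph{Cyclotomic quiver Hecke algebras of type $A$}, arXiv:1310.2142.

\bibitem[MT]{MT} A.~Mathas and D.~Tubbenhauer, \emph{Cellularity and subdivision of KLR and weighted KLRW algebras}, arXiv:2111.12949.

\bibitem[QR]{QR} H.~Queffelec and D.~Rose, \emph{The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality}, Adv. Math. 302 (2016).

\bibitem[Ro]{Ro} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[SW]{SW} C.~Stroppel and B.~Webster, \emph{Quiver Schur algebras and $q$-Fock space}, arXiv:1110.1115.

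\bibitem[Tu]{Tu} D.~Tubbenhauer, \emph{$\mathfrak{gl}_n$-webs, categorification and Khovanov--Rozansky homologies}, arXiv:1404.5752.

\bibitem[Tu3]{Tu3} D.~Tubbenhauer, \emph{$\mathfrak{sl}_3$-web bases, intermediate crystal bases and categorification}, arXiv:1310.2779.

\bibitem[We]{We} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017).

\bibitem[Wu]{Wu} H.~Wu, \emph{A colored $\mathfrak{sl}(N)$ homology for links in $S^3$}, Dissertationes Math. 499 (2014), arXiv:0907.0695.

\bibitem[Yo]{Yo} Y.~Yonezawa, \emph{Quantum $(\mathfrak{sl}_n,\wedge V_n)$ link invariant and matrix factorizations}, Nagoya Math. J. 204 (2011).

\end{thebibliography}

\end{document}
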